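\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\Free}{\mathrm{Circ}_{\partial}}

\title{Detecting right-veering diffeomorphisms without arc-slides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orbegozo Rodriguez gave a criterion for an open book to have a left-veering arc, in terms of collections of regions called extended towers. His argument is an induction over arc-slides. We give a short direct proof, which reads the towers off from the intersection of a disc with its image. One definition has to be amended: a right-veering example shows that the criterion is false as originally formulated.
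\end{abstract}

\maketitle

\section{Introduction}

A contact structure on a closed oriented $3$-manifold is either tight or overtwisted. Eliashberg \cite{Eliashberg} reduced the classification of overtwisted structures to homotopy theory, so much depends on telling the two kinds apart. The correspondence of Giroux \cite{Giroux} turns this into a question about open books $(\Sigma,\varphi)$, where $\Sigma$ is a compact surface and $\varphi$ is a diffeomorphism fixing its boundary. Honda, Kazez and Mati\'c \cite{HKM} proved that a contact structure is overtwisted exactly when the monodromy of some supporting open book sends an arc to the left.

A given open book has infinitely many arcs to test, and testing those of a basis is not enough. Orbegozo Rodriguez \cite{OR} proposed a finite criterion in terms of \emph{extended towers}, which are collections of polygons bounded by the arcs of a basis and their images. We prove it in the following form. The terms are defined in Sections~\ref{Preliminaries} and~\ref{Towers}.

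\begin{theorem}\label{Main}
Let $(\Sigma,\varphi)$ be an open book, $\B$ a basis of right-veering arcs, and $\Gamma$ the collection obtained by doubling each arc of $\B$. There is a left-veering arc if and only if there are extended towers $\T_1,\dots,\T_N$, supported in subcollections of $\Gamma$, such that:
\begin{itemize}
\item $\T_k$ is completed for $k<N$, and $\T_N$ is incomplete;
\item $\T_1$ is not partial, and for $k>1$ the tower $\T_k$ is partial, with starting point adjacent to the connecting vertex of $\T_{k-1}$.
\end{itemize}
If $\gamma$ is a minimal left-veering path, $N$ can be taken to be the number of segments into which $\B$ cuts $\gamma$.
\end{theorem}

This is the statement of \cite[Theorem~1.1]{OR}, but one of the definitions behind it has been changed. The axioms for a tower exempt a set of vertices called $\Free$. In \cite{OR} these are the vertices of certain triangles adjacent to $\partial\Sigma$. \emph{With that definition the theorem is false}: Example~\ref{Counter} is a right-veering open book with an incomplete extended tower. We allow polygons with any number of sides to contribute a vertex to $\Free$, just as triangles do. We keep the other axioms, and prove both implications. We make no claim about the ``only if'' implication for the original definition.

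Three conventions should also be stated. First, if an arc of $\B$ is left-veering there is nothing to detect, and the results from which \cite{OR} assembles its theorem exclude this case too. Second, $N$ counts segments rather than intersection points, as in the proof and examples of \cite{OR}; when $N=1$ there is a single incomplete tower. Third, we minimise over paths that may cross themselves, because shortening an arc can create self-crossings. In particular, a left-veering arc that meets $\B$ in $k$ points gives $N\le k+1$.

\subsection{Strategy of the proof}

The arcs of $\Gamma$ cut out a disc $D$. We consider the components of $D\cap\varphi(D)$ that reach $\partial\Sigma$ or the starting point of the tower, and call them \emph{cells}. Removing the cells from $D$ and from $\varphi(D)$ leaves two families of polygons, the \emph{faces}. Every region of an extended tower turns out to be a face. A completed tower is obtained by taking all the faces on one side of a cell, and an incomplete tower by discarding some of them. Veering enters through one inequality at the vertices of a cell (Lemma~\ref{Test}), and the converse follows from it by an extremal choice. We never change the arc collection, so the base cases, slide maps and case analysis of \cite[Sections~4.2--4.4]{OR} are not needed.

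\subsection{Relationship to earlier work}

Regions and towers were introduced by Wand \cite{WandTight,WandDetect} to study tightness. Extended towers, adjacent points and the plan of cutting a shortest left-veering arc into fixable segments are due to Orbegozo Rodriguez \cite{OR}. We use none of the results of that paper. The description of veering by the order on the boundary of the universal cover goes back to Nielsen and Thurston, and we take it from \cite{HKM}. The only result quoted in the proof of Theorem~\ref{Main} is Theorem~\ref{Immersed}, which replaces an immersed path by an embedded one. Our counterexample is built from an open book of Lisca \cite{Lisca}, whose examples are used in \cite{OR} to motivate the definition of repleteness. For connected binding, Baldwin, Ni and Sivek \cite{BNS} detect the right-veering property by a different method, using knot Floer homology.

\subsection{Outline}

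Section~\ref{Preliminaries} describes $D\cap\varphi(D)$ and its relation to veering. Section~\ref{Towers} defines extended towers and identifies their regions. Section~\ref{Results} proves Theorem~\ref{Main} and gives an algorithm for the right-veering property. Section~\ref{Examples} contains the counterexample.

\section{Preliminaries}\label{Preliminaries}

The surface $\Sigma$ is compact, connected and oriented, has nonempty boundary, and is not a disc. We give it a metric with geodesic boundary, flat if $\Sigma$ is an annulus and hyperbolic otherwise. A \emph{path} always has both ends on $\partial\Sigma$, and an \emph{arc} is a properly embedded path. The universal cover $\wt\Sigma$ compactifies to a disc, so $\partial\wt\Sigma$ is cyclically ordered.

\begin{definition}
Lift a path $\gamma$ to a path from $p$ to $q$, and let $f$ be the lift of $\varphi$ that fixes $p$. Order $\partial\wt\Sigma$ counterclockwise, starting from $p$; the map $f$ preserves this order. We call $\gamma$ \emph{left-veering} if $f(q)>q$, and \emph{right-veering} otherwise. The open book is \emph{right-veering} if every oriented arc is.
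\end{definition}

The map $f$ either moves the boundary line through $q$ off itself or acts on it as a deck transformation. So the ends of $\gamma$ may be slid along $\partial\Sigma$ without changing how it veers.

\begin{theorem}[{\cite[Theorem~2.2]{HKM}}]\label{Immersed}
If there is a left-veering path, then there is a left-veering arc.
\end{theorem}

(The reference treats hyperbolic surfaces. On an annulus every path is homotopic to an arc or into the boundary.)

A \emph{basis} $\B$ is a set of disjoint arcs that cuts $\Sigma$ into a disc. We assume that its arcs are right-veering in both directions. Replace each of them by the two long sides of a thin strip around it, and call the resulting collection $\Gamma$. Removing the strips leaves a closed embedded disc $D$. Its boundary consists of the arcs of $\Gamma$, each occurring once, and of intervals of $\partial\Sigma$, which we call \emph{gaps}. The disc $E=\varphi(D)$ has the same gaps. We isotope so that $\Gamma$ and $\varphi(\Gamma)$ are geodesic, and hence intersect minimally.

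An arc of $\B$ that is fixed by $\varphi$ carries no regions, and we treat it as boundary by cutting $\Sigma$ along it. This loses nothing. A left-veering path in the cut surface gives one in $\Sigma$, and the proof of Lemma~\ref{Minimal} shows that a minimal left-veering path crosses no fixed arc. So we assume that no arc of $\B$ is fixed.

Orient each $\alpha\in\Gamma$ counterclockwise around $D$, from $\alpha(0)$ to $\alpha(1)$. Orient its image $\varphi(\alpha)$ in the opposite way, from $\alpha(1)$ to $\alpha(0)$. A point of $\Gamma\cap\varphi(\Gamma)$ is a \emph{$\bullet$-point} if the tangents of the arc and of the image, in this order, are positively oriented. Otherwise it is a \emph{$\circ$-point}. The endpoints of the arcs are $\bullet$-points. Away from $\partial\Sigma$, the $\bullet$-points are those where an image enters $D$, or equivalently where an arc enters $E$.

A \emph{piece} is a component of $D\cap E$. Fix a lift $\wt D$ of $D$. Every lift of $E$ has the form $f(\wt D)$ for a lift $f$ of $\varphi$, so every piece is the embedded image of a convex polygon $\wt D\cap f(\wt D)$. Its sides are gaps, \emph{arc sides} on $\Gamma$, and \emph{image sides} on $\varphi(\Gamma)$. Arc sides are chords of $E$ and image sides are chords of $D$. We always traverse the boundary of a piece \emph{clockwise}. The following facts are immediate from convexity and the orientations.
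\begin{enumerate}[(P1)]
\item The vertices of a piece have the same cyclic order on $\partial D$ and on $\partial E$. On neither circle do the vertices of two different pieces interlace.
\item An image side runs from a $\bullet$-point to a $\circ$-point, and an arc side runs from a $\circ$-point to a $\bullet$-point.
\item A piece has at least two $\bullet$-vertices, and at most one on each arc and on each image.
\end{enumerate}

Let $y\in\delta\cap\varphi(\delta)$ be a point not on $\partial\Sigma$, and let $\delta'$ be the other copy of $\delta\in\Gamma$. At $y$ the strip between $\delta$ and $\delta'$ crosses its image in a small rectangle. The vertex opposite $y$ lies on $\delta'\cap\varphi(\delta')$ and has the same sign as $y$. It is the point \emph{adjacent} to $y$.

\begin{definition}
Let $o\in\alpha\cap\varphi(\alpha)$ be a $\bullet$-point whose piece lifts to $\wt D\cap f(\wt D)$. An \emph{anchor} for $o$ is a point $p\in\partial\wt\Sigma$, fixed by $f$, which either is the lift of $o=\alpha(1)$ in $\wt D$ or is separated from $\wt D$ by the side $\wt\alpha$. Given an anchor, order $\partial\wt\Sigma$ from $p$. For $\delta\in\Gamma$ let $l_\delta,r_\delta\in\wt D$ be the lifts of $\delta(0),\delta(1)$. We say that $o$ \emph{sends $\delta$ to the left} if $f(l_\delta)>l_\delta$.
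\end{definition}

If $o$ sends $\delta$ to the left, the path from $p$ to $l_\delta$ is left-veering. Every point $\alpha(1)$ is anchored, by its own lift. Write $\prec_o$ for the counterclockwise order on $\Gamma$ that begins just after $\alpha$ and ends with $\alpha$.

\begin{lemma}\label{Test}
Let $o$ be anchored, and let $v\ne o$ be a $\bullet$-vertex of its piece, with $v\in\delta\cap\varphi(\varepsilon)$ and $v\notin\partial\Sigma$.
\begin{enumerate}[(a)]
\item If $\varepsilon\prec_o\delta$, then $o$ sends $\delta$ to the left.
\item If $\varepsilon=\delta$, then the point adjacent to $v$ is anchored.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P3), $\delta$ is not the arc through $o$. So the side $\wt\delta$ separates $\wt D$ and $p$ from the points between $l_\delta$ and $r_\delta$.

(a) The oriented image $f(\wt\varepsilon)$ starts at $f(r_\varepsilon)$ and enters $\wt D$ across $\wt\delta$, so $l_\delta<f(r_\varepsilon)$. Since $r_\varepsilon<l_\delta$, we have $f(r_\varepsilon)<f(l_\delta)$.

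(b) Use the same $f$ and $p$, and the lift of $D$ on the other side of the strip along $\wt\delta$.
\end{proof}

\section{Extended towers}\label{Towers}

We first fix the subcollection of $\Gamma$ that supports a tower.

\begin{definition}
A \emph{window} consists of arcs $\alpha_1,\dots,\alpha_n\in\Gamma$, consecutive counterclockwise around $D$, with $n\ge2$, and a \emph{starting point} $t$. Write $\beta_i=\varphi(\alpha_i)$. The point $t$ is either $\alpha_n(1)$ or a $\bullet$-point of $\alpha_n\cap\beta_n$ not on $\partial\Sigma$. In the second case the window and its towers are called \emph{partial}. Let $I\subset\partial D$ and $J\subset\partial E$ be the counterclockwise intervals from $\alpha_1(0)$ to $t$, with their orders $<_I$ and $<_J$.
\end{definition}

The starting point is treated as a boundary point: a vertex is \emph{interior} if it is neither on $\partial\Sigma$ nor equal to $t$. The \emph{marked points} are $t$ and the points $\alpha(1)$, $\alpha\in\Gamma$.

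\begin{definition}
A \emph{cell} is a piece that contains a marked point. An image side of a cell with both ends in $I$ is \emph{rising} or \emph{falling} according as it moves up or down in $<_I$. The same words apply to an arc side with both ends in $J$, using $<_J$. The set $\Free$ consists of the initial points of the rising arc sides of cells. We call its elements \emph{free}.
\end{definition}

Since sides are traversed clockwise, (P1) gives the following.
\begin{enumerate}[(P4)]
\item If a cell has a rising arc side, then all its vertices lie in $J$, this side runs from the first of them to the last, and all its other arc sides are falling. The same holds for image sides and $I$.
\end{enumerate}

A \emph{region} is an immersed polygon with convex corners and distinct vertices, whose edges lie alternately on $\Gamma$ and $\varphi(\Gamma)$ and orient its boundary coherently. It is \emph{positive} if this orientation is counterclockwise, and \emph{negative} otherwise. It is \emph{supported} in a window if its arc edges lie in $I$ and its image edges lie in $J$. For a set $\T$ of regions, $\T^\pm$ denotes its positive or negative members and $V(\T)$ its set of vertices.

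\begin{definition}\label{Tower}
An \emph{extended tower} is a nonempty set $\T$ of regions, supported in a window, with the following properties.
\begin{enumerate}[(T1)]
\item Every interior $\bullet$-point of $\T$ lies in $V(\T^-)$. Every $\circ$-point of $\T$ is free or lies in $V(\T^+)$.
\item (\emph{Nice}.) Positive regions lie in $D$. The interiors of negative regions miss $\varphi(\Gamma)$, so these regions lie in $E$.
\item (\emph{Nested}.) Put $\T^-_{-1}=\emptyset$. Let $\T^+_k$ consist of the regions of $\T^+$ whose interior $\bullet$-points lie in $V(\T^-_{k-1})$. Let $\T^-_k$ consist of the regions of $\T^-$ whose $\circ$-points are free or lie in $V(\T^+_k)$. Then every region of $\T$ belongs to some \emph{level} $\T^\pm_k$.
\item (\emph{Replete}.) No further negative region supported in the window can be added without violating (T1)--(T3).
\end{enumerate}
A vertex is \emph{two-sided} if it belongs to exactly one positive and one negative region of $\T$. The tower is \emph{completed} if every interior vertex is two-sided except for one $\bullet$-point of $\alpha_1\cap\beta_1$, the \emph{connecting vertex}. It is \emph{incomplete} if every negative region has a $\bullet$-point in $V(\T^+)$.
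\end{definition}

\begin{remark}
Apart from $\Free$, these are the definitions of \cite[Section~3]{OR}, for the subcollections of the doubled basis used in the proof of the main theorem there. The further requirement of \cite{OR} that no corner lie in the interior of a region follows from (T2).

Suppose that $\beta_j$ leaves $\alpha_j(1)$ and first meets $\Gamma$ on $\alpha_{j+1}$. It then cuts off a triangular cell, called a \emph{basepoint triangle}. The arc side of this cell rises from $\beta_j$ to $\beta_{j+1}$, so its $\circ$-point is free. In \cite{OR} only triangles contribute to $\Free$. Here any cell may contribute, and by (P4) it contributes at most one point.
\end{remark}

Remove the cells from $D$. The closures of the remaining components are positive regions, which we call \emph{positive faces}. Removing the cells from $E$ gives the \emph{negative faces}. Each interior vertex $v$ of a cell belongs to exactly one positive face $R(v)$ and one negative face $S(v)$. The image side at $v$ is an edge of $R(v)$, and the arc side at $v$ is an edge of $S(v)$. A marked point $o$ also belongs to a positive face $R(o)$, while a point $\alpha(0)$ belongs to no positive region.

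Consider a positive face with vertices in $I$, or a negative face with vertices in $J$. One of the sides that it shares with cells falls from its last vertex to its first. We call this side its \emph{roof}. The other such sides are rising. Conversely, every falling side is the roof of the face next to it. In particular:
\begin{enumerate}[(P5)]
\item If a negative face has its vertices in $J$, the initial point of its roof is its only $\circ$-point that is not free.
\end{enumerate}

\begin{lemma}\label{Faces}
A negative region that is supported in the window, satisfies \textup{(T2)} and has its $\circ$-points on cells is a face. Every region of an extended tower is a face.
\end{lemma}

\begin{proof}
Such a negative region is a convex polygon inscribed in $E$. Each of its arc edges crosses $E$, so it is a side of the piece containing its $\circ$-point, which is a cell. A cell that met the interior of the region would be trapped inside it by these edges. This is impossible: the cell contains a gap or $t$, whereas the region contains no gap and can contain $t$ only as a vertex. So the region is a face.

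The same argument in $D$ applies to a positive region whose $\bullet$-points lie on cells. Boundary vertices, free points and $t$ lie on cells, so the second claim follows by induction on the level.
\end{proof}

\section{Results}\label{Results}

\subsection{Minimal left-veering paths}

A left-veering path is \emph{minimal} if no left-veering path crosses $\B$ fewer times.

\begin{lemma}\label{Minimal}
Suppose that a minimal left-veering path crosses $\B$ exactly $N-1$ times. Then there are $\bullet$-points $x_1,y_1,x_2,\dots,y_{N-1},x_N$, each on an arc and its own image, such that:
\begin{enumerate}[(a)]
\item $x_1=\alpha(1)$ for some $\alpha\in\Gamma$;
\item $y_k\notin\partial\Sigma$ is a vertex of the piece of $x_k$ other than $x_k$, and $x_{k+1}$ is adjacent to $y_k$;
\item $x_N$ is anchored and sends some arc to the left, but not the arc through $x_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
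Slide the ends of the path so that it runs from a point $x_1=\alpha(1)$ to a point $\delta(0)$. Its lift runs from $p$ to $q$ through distinct lifts $D_1,\dots,D_N$ of $D$, and $f(q)>q$ for the lift $f$ that fixes $p$.

Let $w$ be either long side of the strip between $D_k$ and $D_{k+1}$, and let $l<q<r$ be its ends. After sliding, the paths from $p$ to $l$ and to $r$ cross $\B$ only $k-1$ times. By minimality $f(l)\le l$ and $f(r)\le r$, and so $l<q<f(q)<f(r)\le r$. If $f$ fixed $l$ or $r$, the path from that point to $q$ would be left-veering, with fewer crossings after sliding. Therefore
\begin{equation}\label{Cross}
f(l)<l<f(r)<r .
\end{equation}
Thus $w$ crosses $f(w)$, at a $\bullet$-point. In particular $w$ is not a lift of a fixed arc.

Let $y_k$ and $x_{k+1}$ be the projections of these crossings for the sides belonging to $D_k$ and $D_{k+1}$ respectively. They are adjacent. Both $x_k$ and $y_k$ lift to the convex set $D_k\cap f(D_k)$, and they lie on different sides of $D_k$. This gives (b). The point $p$ is an anchor for $x_N$, which sends $\delta$ to the left. It does not send its own arc to the left, by \eqref{Cross} if $N>1$, and because $\B$ is right-veering if $N=1$.
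\end{proof}

\subsection{Constructing towers}

Fix a window, and let $K_0$ be the cell containing $t$. In both of our constructions $K_0$ has an arc side on $\alpha_1$. Let this side run from $z_0$ to $v_0$.

A cell other than $K_0$ is \emph{inner} if it contains one of $\alpha_1(1),\dots,\alpha_{n-1}(1)$. By (P1), a cell other than $K_0$ is inner exactly when it has a vertex between $z_0$ and $t$ on $I$, and then all its vertices lie there. A positive face is \emph{inner} if its vertices lie in the interval $[z_0,t]$ of $I$.

The \emph{base} of $K_0$, or of an inner cell, is its first marked point on $I$. A vertex $v$ of a cell with base $o$ is \emph{early} if $v\in I$ and $v\le_I o$. It is \emph{low} if $v\in J$ and $v\le_J o$. By (P4), a rising image side starts at an early point, and a rising arc side ends at a point that is not low.

\begin{lemma}\label{Nested}
Let $\T$ be a set of faces that is supported in the window and satisfies \textup{(T1)}, and whose positive members are inner. Suppose that every $\bullet$-point $v\in\alpha_a\cap\beta_b$ of $\T^+$ satisfies:
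\begin{enumerate}[(i)]
\item if $v$ is early, then it is low;
\item if $v$ is not low, then $a\le b$.
\end{enumerate}
Then $\T$ is nested.
\end{lemma}

\begin{proof}
Let $v$ be an interior $\bullet$-point of $\T^+$, and let $z$ be the initial point of the roof of $S(v)$. By (T1) and (P5), both $S(v)$ and $R(z)$ belong to $\T$, and $S(v)$ has a level as soon as $R(z)$ does. Write $v\to v'$ if $v'$ is an interior $\bullet$-point of $R(z)$. It is enough to show that this relation has no cycle. Then every positive face of $\T$ has a level, and by (P5) so does every negative one.

Suppose that $v$ is early, with base $o$. By (i) and (P1), the two sides that precede $v$ on its cell lie between $v$ and $o$ on both $I$ and $J$. So they are falling, and they are the roofs of $S(v)$ and $R(z)$. Hence $v'>_I z>_I v$. Moreover $v'$ is early, since it starts either the roof of $R(z)$ or a rising side. So no cycle contains an early point.

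Now suppose that $v'$ is not early. Then it starts the roof of $R(z)$. Merge the two orders into one by listing $\alpha_1,\beta_1,\alpha_2,\beta_2,\dots,\alpha_n,\beta_n$, each ordered as in $I$ or $J$. Every vertex has two positions in this list, one from $I$ and one from $J$. Let $h$ be the later one. We show that $h(v)<h(z)<h(v')$, which rules out the remaining cycles.

We have $v<_J z$. If $v$ ends the roof of $S(v)$, then also $v<_I z$. Otherwise $v$ ends a rising side and is not low, so by (ii) $h(v)$ is its position from $J$. In both cases $h(v)<h(z)$.

We have $z<_I v'$. If $z$ ends the roof of $R(z)$, then also $z<_J v'$. Otherwise $z$ ends a rising image side, whose initial point is low by (i). The base $o$ of the cell of $z$ then satisfies $z<_J o<_I z$, so $h(z)$ is the position of $z$ from $I$. In both cases $h(z)<h(v')$.
\end{proof}

\begin{proposition}\label{Completed}
Suppose that no point $\alpha(1)$ sends an arc to the left, and that $K_0$ has an interior $\bullet$-vertex $v_0\in\alpha_1\cap\beta_1$. Then the window supports a completed extended tower with connecting vertex $v_0$.
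\end{proposition}

\begin{proof}
Let $\T$ consist of the inner faces and of the negative faces with vertices in the interval $[v_0,t]$ of $J$. Since $v_0\in\beta_1$, (P1) shows that the inner cells are also exactly the cells other than $K_0$ with vertices in this interval. So the interior vertices of $\T$ are those of the inner cells, together with those of $K_0$ in $[v_0,t]$. They all lie in $I\cap J$. They are all two-sided except $v_0$, for which $S(v_0)\in\T$ and $R(v_0)\notin\T$. This gives (T1), (T2) and the condition for being completed.

For (T3) we check the hypotheses of Lemma~\ref{Nested}. Let $v\in\alpha_a\cap\beta_b$ have base $o$. If $o=t$, then $v$ is low. Otherwise $o=\alpha_j(1)$ with $j<n$, and $\alpha_a\preceq_o\alpha_b$ by Lemma~\ref{Test}(a). So $a\le j$ implies $b\le j$, and $b>j$ implies $a\le b$. These are (i) and (ii).

Finally, a negative region that could be added is a face, by Lemma~\ref{Faces}. By (P5) its roof starts at a point $z\in V(\T^+)$. So it is $S(z)$, which is already in $\T$.
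\end{proof}

\begin{proposition}\label{Incomplete}
Suppose that $t$ is anchored and sends $\alpha_1$, but not $\alpha_2$, to the left. Suppose also that $\alpha_j(1)$ does not send $\alpha_a$ to the left when $1\le a\le j<n$. Then the window supports an incomplete extended tower.
\end{proposition}

\begin{proof}
Use the anchor of $t$, and let $l<r$ be the ends of the side $\wt\alpha_1$ of $\wt D$. By hypothesis $l<f(l)<f(r)\le r$. The last inequality is strict, since otherwise $\alpha_1$ would be left-veering from $\alpha_1(1)$. So $\wt\alpha_1$ separates the lift of $t$ from $f(\wt\alpha_1)$, and must cross $f(\wt D)$. Hence $K_0$ has a side on $\alpha_1$, which separates $t$ from $\beta_1$ in $E$. The counterclockwise order on $\partial E$ is $v_0,\beta_1,z_0,t$. Thus $v_0\notin J$, and the low vertices of $K_0$ are those from $z_0$ to its base.

Every early $\bullet$-point of an inner face is low. We have just seen this on $K_0$. On an inner cell with base $\alpha_j(1)$ it follows from the last hypothesis and Lemma~\ref{Test}(a).

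Call the roof of an inner face \emph{bad} if its initial point is not low. Call a face or cell \emph{hidden} if its vertices lie in the closed interval of $I$ spanned by a bad roof. Define
\[
\T^+=\{\text{inner faces that are not hidden}\},\qquad
\T^-=\{S(v): v\text{ is an interior $\bullet$-point of }\T^+\}.
\]
Every $\bullet$-point of $\T^+$ is low, since it starts either a roof that is not bad or a rising side. Every $\circ$-point of $\T^+$ ends an image side from such a point, so it is low too. In particular $\T^+$ is supported in the window.

If $u$ is a low $\bullet$-vertex of a cell $K$, then $R(u)$ and $K$ meet along a side that is not a bad roof. So $R(u)\in\T^+$ exactly when $K$ is not hidden. Applied to the base of $K_0$, this shows that $\T^+\ne\emptyset$.

Next let $v$ be a low $\bullet$-vertex of $K$ other than its base $o$. Then $v$ is interior, because the gaps of $K$ in $J$ come after $o$. The two vertices $z,u$ that precede it satisfy $v<_J z<_J u\le_J o$. So the side from $z$ to $v$ is the roof of $S(v)$. Applying the previous paragraph to $v$ and to $u$, and using $R(u)=R(z)$, we get
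\begin{equation}\label{Step}
R(v)\in\T^+\iff R(z)\in\T^+ .
\end{equation}

Let $S(v)\in\T^-$. Its vertices lie in $J$, and by \eqref{Step} its roof joins two points of $V(\T^+)$. Its other arc edges are rising sides, which belong to inner cells by (P4) and so lie in $I$. Hence $S(v)$ is supported in the window, and (T1) holds by (P5). Faces satisfy (T2). Lemma~\ref{Nested} gives (T3), with (ii) holding vacuously.

A negative region that could be added is a face whose roof starts at some $z\in V(\T^+)$. As $z$ is low, the roof ends at a low point $v$ other than the base. By \eqref{Step} the face is $S(v)\in\T^-$, so (T4) holds. The tower is incomplete by the definition of $\T^-$.
\end{proof}

\subsection{Ruling out incomplete towers}

\begin{proposition}\label{Converse}
If no path is left-veering and $t$ is anchored, then the window supports no incomplete extended tower.
\end{proposition}

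\begin{proof}
Every marked point is anchored and sends no arc to the left. So by Lemma~\ref{Test}(a),
\begin{equation}\label{RV}
\delta\preceq_o\varepsilon\quad\text{for every $\bullet$-vertex in $\delta\cap\varphi(\varepsilon)$ of a cell containing a marked point $o$.}
\end{equation}
Suppose that $\T$ is an incomplete tower. Its regions are faces, and $\T^+\neq\emptyset$ by (P5). Call an arc side of a cell \emph{terminal} if it is falling, starts in $V(\T^+)$, and ends outside $V(\T^+)$.

\emph{Step 1: there is a terminal side.} Let $z$ be the first point of $V(\T^+)$ on $I$. It is a $\circ$-point, on a cell $K$. The arc side from $z$ ends at a point $v<_I z$, so $v\notin V(\T^+)$. We must show that this side is falling. If another $\circ$-point of $K$ is free, this follows from (P4).

Otherwise, walk backwards around $K$ from $z$. The vertex before a $\circ$-point of $\T^+$ lies in $V(\T^+)$. If it is interior, then (T1) puts it in $V(\T^-)$, and so puts the $\circ$-point before it in $V(\T^+)$. The walk cannot reach $v$, so it stops at a marked point $o\in V(\T^+)$, and $v<_I z<_I o$. By \eqref{RV} we have $v\in J$ and $v<_J o$. Now (P1) gives $v<_J z<_J o$, as required.

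\medskip
Choose a terminal side that spans a minimal interval of $J$. Let it run from $z$ to $v$, and put $S=S(z)$.

\emph{Step 2: $S\in\T$.} By (P5) and (T4), we need only show that $S$ is supported in the window. Its vertices lie in $J$, and its roof lies in $I$. Any other arc edge is a rising side of a cell $K'$, ending at a point $v'$. By (P4), $K'$ does not contain $t$, and it contains a point $o=\alpha_j(1)<_J v'$ with $1\le j<n$. By \eqref{RV}, $v'\in\alpha_a\cap\beta_b$ with $j<a\le b\le n$. So the edge lies in $I$, unless $a=b=n$ and $v'$ lies beyond $t$ on $\alpha_n$.

In that case, by (P1), the cell of $t$ is confined to the counterclockwise interval $(o,v')$ of $\partial D$, and misses the interval $(o,v')$ of $\partial E$. The $\bullet$-vertex following $t$ on this cell lies on some $\alpha_{a'}$, with $j<a'<n$ by (P3). By \eqref{RV} and (P3) it lies on some $\beta_{b'}$ with $a'\le b'<n$. So it does lie in the interval $(o,v')$ of $\partial E$, which is a contradiction.

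\medskip
\emph{Step 3: a smaller terminal side.} Since $\T$ is incomplete, some $\bullet$-point $v'$ of $S$ lies in $V(\T^+)$. It is not $v$, so it ends a rising side of a cell $K'$. Walk forwards around $K'$ from $v'$. After each $\bullet$-point in $V(\T^+)$, the next $\circ$-point is also in $V(\T^+)$. The cell $K'$ contains a gap, so before returning to the rising side we reach a point $\alpha(0)$, which is not in $V(\T^+)$. Consider the first $\bullet$-point of the walk that is not in $V(\T^+)$. The arc side ending there is falling by (P4), so it is terminal. It lies strictly between $v$ and $z$ on $J$, contrary to our choice.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{Main}]
Suppose that there is a left-veering arc. Choose a minimal left-veering path, cut by $\B$ into $N$ segments, and take the points of Lemma~\ref{Minimal}.

If $N=1$, choose a window with as few arcs as possible in which $t=\alpha_n(1)$ sends $\alpha_1$ to the left. Proposition~\ref{Incomplete} gives $\T_1$.

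If $N>1$, then by minimality no point $\alpha(1)$ sends an arc to the left. For $k<N$, take the window with starting point $x_k$ whose first arc contains $y_k$. Proposition~\ref{Completed} gives a completed tower $\T_k$ with connecting vertex $y_k$. For the last window take $t=x_N$, and let $\alpha_1$ be the last arc in the order $\prec_t$ that $t$ sends to the left. Proposition~\ref{Incomplete} gives $\T_N$.

Conversely, let $\T_1,\dots,\T_N$ be as in the statement. The starting point of $\T_1$ is anchored. Suppose that the starting point of $\T_k$ is anchored, with $k<N$. By Lemma~\ref{Faces}, the connecting vertex of $\T_k$ lies on a cell, and so on the piece of an anchored marked point. By Lemma~\ref{Test}(b), the starting point of $\T_{k+1}$ is anchored. Hence that of $\T_N$ is anchored. Proposition~\ref{Converse} now gives a left-veering path, and Theorem~\ref{Immersed} gives a left-veering arc.
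\end{proof}

As in \cite{OR}, it follows that the right-veering property is decidable, since there are only finitely many towers. The proof shows that there is no need to enumerate them.

\begin{corollary}
Given $\Gamma$ and $\varphi(\Gamma)$ in minimal position, with $m$ intersection points, one can decide whether $\varphi$ is right-veering by inspecting $O(m^2)$ vertices.
\end{corollary}

\begin{proof}
The signs at the endpoints show whether $\B$ is right-veering, so assume that it is. Start a list with the points $\alpha(1)$. For each listed point $o$, inspect the $\bullet$-vertices $v\in\delta\cap\varphi(\varepsilon)$ of its piece with $v\neq o$ and $v\notin\partial\Sigma$. If $\varepsilon\prec_o\delta$, stop. If $\varepsilon=\delta$, add the point adjacent to $v$, unless it is already listed. At most $m$ points are listed, and a piece has at most $m$ vertices.

By Lemma~\ref{Test}, every listed point is anchored, and if we stop then $\varphi$ is not right-veering. Conversely, suppose that $\varphi$ is not right-veering. Unless we stop earlier, the points $x_k$ of Lemma~\ref{Minimal} are all listed, and so is the starting point of $\T_N$. We then stop at the vertex $v_0\notin J$ found in the proof of Proposition~\ref{Incomplete}.
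\end{proof}

\section{Examples}\label{Examples}

The following example shows that Theorem~\ref{Main} fails, already for $N=1$, if $\Free$ contains only the vertices of basepoint triangles.

\begin{example}\label{Counter}
Let $\Sigma$ be a sphere with five holes $H_0,\dots,H_4$ placed along the equator. The equator consists of arcs $\alpha_i$ from $H_{i-1}$ to $H_i$, with indices modulo $5$, running counterclockwise around the northern half $P$. The arcs $\alpha_1,\dots,\alpha_4$ form a basis, and we use their northern copies as a window.

Let $c$ bound a neighbourhood of $H_2\cup\alpha_3\cup H_3$. Let $e$ bound a neighbourhood of the union of $H_1$, $H_4$ and an arc joining them in $P$. These two curves are disjoint. Write $\tau$ for a positive Dehn twist, and $\tau_i$ for the twist around $H_i$. Put
\[
\varphi=\tau_0\,\tau_1\,\tau_3\,\tau_4\,\tau_c\,\tau_e^{-2}.
\]

\emph{The open book is right-veering.} On the four-holed sphere bounded by $H_0,H_1,H_4$ and $c$, the product of the four boundary twists with $\tau_e^{-2}$ is right-veering \cite[Theorem~1.1]{Lisca}. A right-veering map remains so after attaching a $1$-handle and extending by the identity, and after composing with a positive twist \cite[Lemmas~2.3 and~2.5]{HKM}. These two operations produce $(\Sigma,\varphi)$.

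\emph{The images of the arcs.} Write $s_i$ for crossing $\alpha_i$ southwards, which is a $\circ$-point, and $n_i$ for crossing it northwards, which is a $\bullet$-point. Follow $\beta_i$ from $\alpha_i(1)$, turning right at each positive twist and left at $e$. Cancelling bigons gives
\begin{align*}
\beta_1&:\ (s_2n_1)(s_1n_2s_4n_0)^2(s_0n_1)=s_4n_0s_1n_2s_4n_1,\\
\beta_2&:\ (s_4n_2)(s_2n_1s_0n_4)^2(s_1n_2)=s_4n_1s_0n_4s_2n_1s_0n_4s_1n_2,\\
\beta_3&:\ s_4n_3,\\
\beta_4&:\ (s_0n_4)(s_4n_0s_1n_2)^2(s_2n_4)(s_3n_4)=s_1n_2s_4n_0s_1n_4s_3n_4.
\end{align*}
In each word the last letter stands for the endpoint $\alpha_i(0)$, reached from the south. Let $z_i$ be the first crossing of $\beta_i$. Then $z_1,z_2,z_3\in\alpha_4$ and $z_4\in\alpha_1$. The only basepoint triangle in $P$ has vertex $z_3$.

\emph{The tower.} The points $\alpha_1(1),z_1,\alpha_4(1),z_4$ are the vertices of a positive rectangle $R\subset P$. The set $\{R\}$ is nice and nested, and it is incomplete because it has no negative regions. We claim that it is replete in the sense of \cite{OR}.

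Suppose that a negative region, nice or not, has all its $\circ$-points among $z_1,z_3,z_4$. Each of its image edges starts at one of these points. It ends at a $\bullet$-point on the arc that carries the next $\circ$-point, which is $\alpha_1$ or $\alpha_4$. So it reads an initial part of the word for $\beta_1$, $\beta_3$ or $\beta_4$ that ends in $n_1$ or $n_4$. The word for $\beta_3$ has no such part. Every such part of the other two words contains $n_0$ and does not contain $s_0$. The boundary of the region therefore has nonzero algebraic intersection with $\alpha_0$. This is impossible for the boundary of a disc, and the claim follows.

There are two further triangles outside $P$, along the southern halves of $H_1$ and $H_3$. If these are also to count as basepoint triangles, attach a $1$-handle along each of those halves and extend $\varphi$ by the identity. This destroys both triangles and leaves the argument above unchanged.

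So a right-veering open book supports an incomplete extended tower in the sense of \cite{OR}.
\end{example}

The example also locates the difficulty in the inductive step of \cite{OR}. If $\alpha_3$ and $\alpha_4$ are replaced by their arc-sum, then $\beta_2$ cuts off a basepoint triangle. Splitting the sum into two arcs again turns this triangle into a pentagon, and its vertex $z_2$ drops out of $\Free$. With our definition $z_2$ remains free. The negative rectangle with $\circ$-points $z_4$ and $z_2$ must then be added to $\{R\}$, and the result is not incomplete.

\end{document}
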